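\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\newcommand{\om}{\omega}
\newcommand{\rar}{\leftrightarrow}
\newcommand{\nrar}{\nleftrightarrow}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\E}{{\sf E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{{\bf 1}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Conditional Correlation Inequalities for All Clusters,
and for Cluster Weights Below One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a random-cluster measure with $q\ge1$ on a finite graph,
conditioned on two sets of vertices $S$ and $T$ being disconnected.
Van den Berg, H\"aggstr\"om and Kahn proved that any two functions
increasing in the cluster of $S$ and decreasing in that of $T$ are
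positively correlated. We strengthen this to a theorem about all the
clusters: positive association persists when each of the other clusters
is assigned at random to the side of $S$ or to that of $T$. This also
contains the Kahn--Weininger theorem on the fuzzy Potts model.

We then treat $q<1$, where the FKG inequality fails. For every such $q$,
each increasing function of the cluster of a vertex $s$ is positively
correlated with the event that this cluster meets a given set. This
proves a conjecture of Ayyer, Linusson and Ravichandran, and the negative
correlation conjecture for adjacent edges. For random forests we prove
the corresponding inequalities conditioned on $s$ and $t$ being
disconnected. Finally, we disprove a conjecture of van den Berg,
H\"aggstr\"om and Kahn on partly directed graphs.
\end{abstract}

\section{Introduction and results for $q\ge 1$}\label{Intro}

Our subject is the correlation that remains in a percolation model after
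one conditions on a disconnection. Random variables $f,g$ are
{\em positively correlated} if $\E fg\ge\E f\,\E g$, and
{\em negatively correlated} if $\E fg\le \E f\,\E g$. A family of random
variables is {\em positively associated} if every two increasing
functions of the family are positively correlated.

The main theorem of van den Berg, H\"aggstr\"om and Kahn \cite{BHK},
recalled below, involves only two clusters and requires cluster weight
$q\ge1$. In this section we remove the first restriction
(Theorems~\ref{main} and~\ref{color}). Section~\ref{Below} addresses the
second. There the theorem is false as it stands, but substantial parts
of it survive: without conditioning for all $q<1$ (Theorem~\ref{below}),
and with conditioning for random forests (Theorem~\ref{forest}). The
conditional statement for fixed $q\in(0,1)$ is left open.
Section~\ref{Directed} settles the conjecture made in \cite{BHK}.

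The proofs are elementary and use no earlier correlation inequality.
For $q>1$ the argument of \cite{BHK} is based on a Markov chain. We use
instead an induction on edges, following Kahn and Weininger \cite{KW},
with an additional step to handle the conditioning. For $q<1$ the method
is different: we show that conditioning on a disconnection amounts to
wiring a random set of vertices.

\bigskip
Let $G=(V,E)$ be a finite graph, possibly with loops and multiple edges,
and let $0<p_e<1$ for $e\in E$. We identify a configuration $\om$ with
its set of open edges, and write $k(\om)$ for the number of its clusters,
that is, of components of $(V,\om)$. For $q>0$ the
{\em random-cluster measure} is
$$
\phi_{G,q}(\om)\ \propto\
q^{k(\om)}\prod_{e\in\om}p_e\prod_{e\notin\om}(1-p_e);
$$
the case $q=1$ is ordinary bond percolation. We write $X\rar Y$ if some
cluster meets both $X$ and $Y$, and $X\nrar Y$ otherwise, and we often
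omit braces around single elements. Let $V_S$ and $C_S$ be the sets of
vertices and of open edges in the clusters that meet $S$. As in
\cite{BHK}, ``on $Q$'' means ``conditioned on $Q$.''

Let $q\ge1$ and let $S,T\sub V$ be disjoint. Theorem~2.1 of \cite{BHK}
(Theorem~1.5 there when $q=1$) says that on $\{S\nrar T\}$ any two
functions of $(C_S,C_T)$, increasing in $C_S$ and decreasing in $C_T$,
are positively correlated. Its two basic instances are
\begin{align}
\Pr(s\rar a,\ s\rar b\mid s\nrar t)&\ \ge\
\Pr(s\rar a\mid s\nrar t)\Pr(s\rar b\mid s\nrar t),\label{same}\\
\Pr(s\rar a,\ t\rar b\mid s\nrar t)&\ \le\
\Pr(s\rar a\mid s\nrar t)\Pr(t\rar b\mid s\nrar t),\label{opp}
\end{align}
the first of which is due, for $q=1$, to van den Berg and Kahn \cite{BK}.

A sharpening has come from the recent proofs of the conjecture of Kozma
and Nitzan \cite{KN}; see Blanc-Renaudie \cite{BR} for $q=1$, and Jiang,
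Lang and Sun \cite{JLS} for $q\ge1$ and for the history. It confines the
conditional covariances between an increasing function of the cluster of
$s$ and the indicators $\one_{\{s\rar v\}}$ to an explicit cone of
nonnegative vectors. That work improves the lower bound for certain pairs
of functions covered by \cite{BHK}. Our results concern functions and
measures that neither \cite{BHK} nor these papers cover; we do not
recover the cone.

\medskip
Fix disjoint, possibly empty, sets $S,T\sub V$, and put
$Q=\{S\nrar T\}$. For $\om,\om'\in Q$ write $\om\preceq\om'$ if
\begin{equation}\label{order}
\om'\sm\om\sub C_S(\om')\qquad\mbox{and}\qquad\om\sm\om'\sub C_T(\om).
\end{equation}
Call $f:Q\to\mathbb R$ {\em $(S,T)$-increasing} if $\om\preceq\om'$
implies $f(\om)\le f(\om')$.

\begin{obs}\label{obs}
{\rm (a)} If $\om\preceq\om'$, then $C_S(\om)\sub C_S(\om')$ and
$C_T(\om)\supseteq C_T(\om')$. The relation $\preceq$ is transitive.

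\noindent
{\rm (b)} A function $f$ is $(S,T)$-increasing if and only if, within
$Q$, opening an edge that meets $V_S$ never decreases $f$ and opening an
edge that meets $V_T$ never increases $f$.
\end{obs}

\begin{proof}
(a) Since $C_S(\om)$ is disjoint from $C_T(\om)$, it is contained in
$\om'$, hence in $C_S(\om')$. If $\om\preceq\om'\preceq\om''$, it follows
that $\om''\sm\om\sub C_S(\om'')\cup C_S(\om')=C_S(\om'')$. The arguments
for $T$ are symmetric.

(b) Necessity is clear. Conversely, let $\om\preceq\om'$. Starting from
$\om\cap\om'$, open the edges of $\om'\sm\om$ in order of their distance
from $S$ in $\om'$. Each meets the current $V_S$ and we stay in $Q$, so
$f(\om\cap\om')\le f(\om')$. Likewise $f(\om)\le f(\om\cap\om')$.
\end{proof}

Thus the functions allowed in \cite{BHK} are $(S,T)$-increasing. So is
any function that is increasing in $\om\sm C_T$ and decreasing in
$\om\sm C_S$. An example is the indicator of the event that $a$ and $b$
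are joined in $\om\sm C_T$ while $c$ and $d$ are not joined in
$\om\sm C_S$.

\begin{thm}\label{main}
Let $q\ge1$, let $f$ and $g$ be $(S,T)$-increasing, and let $\F$ be the
$\sigma$-field generated by $(C_S,C_T)$. Then on $\{S\nrar T\}$,
$$
\E\big[\,\E[f|\F]\;\E[g|\F]\,\big]\ \ge\ \E f\,\E g .
$$
In particular, $\E fg\ge\E f\,\E g$ as soon as one of $f,g$ is determined
by $(C_S,C_T)$.
\end{thm}

\noindent
{\bf Remark.} Theorem~2.1 of \cite{BHK} is the case in which both
functions are determined by $(C_S,C_T)$. One cannot simply apply that
case to $\E[f|\F]$, which need not be monotone in the two clusters. For
$T=\emptyset$ and $|S|=1$ the theorem is implicit in \cite{KW}. The new
step is the proof of \eqref{edge} below, where the coupling used in
\cite{KW} is not available.

\begin{proof}
We use induction on $|E|$, for all $S,T,f,g$ at once. If no edge meets
$S\cup T$, then $\F$ is trivial and there is nothing to prove. Exchanging
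$S$ with $T$ reverses $\preceq$, and we may replace $f,g$ by $-f,-g$; so
assume there is an edge $e=\{s,w\}$ with $s\in S$. If $w\in T$, then $e$
is closed on $Q$ and can be deleted. Suppose then that $w\notin T$.

For $\om\sub E\sm e$ put $f_0(\om)=f(\om)$ and $f_1(\om)=f(\om\cup e)$,
wherever these are defined. Given that $e$ is closed, our measure is the
corresponding one on $G-e$. Given that $e$ is open, it is the
corresponding one on $G/e$, with $S$ replaced by its image. The functions
$f_0$ and $f_1$ are $(S,T)$-increasing on these respective graphs. The
state of $e$ is $\F$-measurable, and once it is given, $\F$ becomes the
corresponding $\sigma$-field of the smaller graph. By induction,
$\E[f|\F]$ and $\E[g|\F]$ are therefore positively correlated given the
state of $e$. So it is enough to prove that, on $Q$,
\begin{equation}\label{edge}
\E[f\mid e\mbox{ open}]\ \ge\ \E[f\mid e\mbox{ closed}],
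\end{equation}
since the same will then hold for $g$.

From here on we work in $G-e$, with $\nu=\phi_{G-e,q}$ and the events
$$
Q_0=\{S\nrar T\},\qquad Q_+=\{S\cup w\nrar T\}.
$$
The right side of \eqref{edge} is $\nu(f_0|Q_0)$. On $Q_+$ the function
$f_1$ is $(S\cup w,T)$-increasing and $f_1\ge f_0$. Let $h$ equal $q$ if
$s\rar w$, and $1$ otherwise. Then
$q^{k(\om\cup e)}=q^{k(\om)-1}h(\om)$, and $h$ is an increasing function
of $C_{S\cup w}$ because $q\ge1$. The inductive hypothesis gives
\begin{equation}\label{m}
\E[f\mid e\mbox{ open}]=\frac{\nu(f_1h|Q_+)}{\nu(h|Q_+)}
\ \ge\ \nu(f_1|Q_+)\ \ge\ \nu(f_0|Q_+).
\end{equation}
Now $Q_0$ is the disjoint union of $Q_+$ and $J:=Q_0\cap\{w\rar T\}$. If
$J$ is empty we are done. Otherwise $w\notin S$, and by \eqref{m} it
remains to show that
\begin{equation}\label{J}
\nu(f_0|J)\le\nu(f_1|Q_+).
\end{equation}

Put $Q_-=\{S\nrar T\cup w\}$ and $I=Q_+\cap Q_-$. The event $I$ contains
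the empty configuration, and $Q_-$ is the disjoint union of $I$ and $J$.
Let $\preceq_-$ be the order on $Q_-$ belonging to the pair
$(S,T\cup w)$. As $f_0$ need not be monotone for this order, we define
$$
f_*(\om)=\max\{f_0(\xi):\ \xi\in J,\ \xi\preceq_-\om\},\qquad\om\in Q_-,
$$
where an empty maximum is taken to be $\min f$. By transitivity, $f_*$ is
$(S,T\cup w)$-increasing. If $\xi\in J$, then
$C_{T\cup w}(\xi)=C_T(\xi)$, so \eqref{order} shows that
$\xi\preceq_-\om$ implies $\xi\preceq\om$. Hence $f_*\le f_0$ on $Q_-$,
with equality on $J$. We now have
$$
\nu(f_0|J)=\nu(f_*|J)\ \le\ \nu(f_*|I)\ \le\ \nu(f_1|I)
\ \le\ \nu(f_1|Q_+).
$$
The first inequality is the inductive hypothesis for $(S,T\cup w)$, since
within $Q_-$ the event $I$ is $\{w\nrar T\}$, a decreasing event
determined by $C_{T\cup w}$. The second holds because
$f_*\le f_0\le f_1$ on $I$. The third is the inductive hypothesis for
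$(S\cup w,T)$, since within $Q_+$ the event $I$ is $\{w\nrar S\}$, a
decreasing event determined by $C_{S\cup w}$. This proves \eqref{J}.
\end{proof}

We can now let both functions depend on all the clusters. Fix
$\alpha\in(0,1)$. Given $\om\in Q$, color the clusters meeting $S$ red
and those meeting $T$ blue. Color each remaining cluster, independently,
red with probability $\alpha$ and blue otherwise. Let $G^+$ and $G^-$ be
the unions of the red and of the blue clusters, regarded as subgraphs
(vertices and open edges) and ordered by inclusion.

\begin{thm}\label{color}
Let $q\ge1$ and $0<\alpha<1$. Let $f$ and $g$ be functions of
$(C_S,G^+,C_T,G^-)$, each increasing in $C_S$ and $G^+$ and decreasing in
$C_T$ and $G^-$. Then on $\{S\nrar T\}$,
$$\E fg\ \ge\ \E f\,\E g.$$
\end{thm}

\begin{proof}
We use induction on $|V|$, the empty graph being trivial.

Suppose first that $S\cup T\ne\emptyset$. Within $Q$, opening an edge
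that meets $V_S$ adds to $C_S$ that edge and at most one further cluster,
and leaves the other clusters outside $V_S$ unchanged. If these keep
their colors, $f$ does not decrease. The situation at $T$ is symmetric,
so $\E[f|\om]$ and $\E[g|\om]$ are $(S,T)$-increasing by
Observation~\ref{obs}(b). By Theorem~\ref{main}, $\E[f|\F]$ and
$\E[g|\F]$ are positively correlated. Given $\F$, what remains is the
colored random-cluster model on $G-(V_S\cup V_T)$, with both
distinguished sets empty. So $\E[fg|\F]\ge\E[f|\F]\,\E[g|\F]$ by
induction, and the result follows.

If $S=T=\emptyset$, fix a vertex $x$. Its color is independent of $\om$.
Given that color, $(G^+,G^-)$ has the law belonging to the pair
$(\{x\},\emptyset)$ or to the pair $(\emptyset,\{x\})$, so $f$ and $g$
are conditionally positively correlated by the case just treated.
Recoloring the cluster of $x$ shows that both conditional means are at
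least as large when $x$ is red as when it is blue. Hence
$\E fg\ge\E f\,\E g$.
\end{proof}

\noindent
{\bf Remarks}

1. Theorem~\ref{color} gives Theorem~2.1 of \cite{BHK} when $f$ and $g$
ignore $G^+$ and $G^-$. When $S=T=\emptyset$, the vertex colors form the
{\em fractional fuzzy Potts model}, and we recover its positive
association \cite{KW}. When $S=\{s\}$ and $T=\{t\}$, we find that this
model stays positively associated given that $s$ is red and $t$ is blue.
That was known when $\alpha q$ and $(1-\alpha)q$ are both at least $1$,
from the lattice condition proved by H\"aggstr\"om \cite{H}. This
requirement is the reason for the restriction to $q\ge2$ in Section~2.2
of \cite{BHK}.

2. A third color cannot be added, even for $q=1$ and $S=T=\emptyset$.
Give the clusters independent values $-1,0,1$ with probabilities
$\varepsilon,1-2\varepsilon,\varepsilon$. Positive correlation of the
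increasing events ``some vertex has value $1$'' and ``no vertex has value
$-1$'' means that
$\E(1-2\varepsilon)^k\le(\E(1-\varepsilon)^k)^2$. Comparing terms of
order $\varepsilon^2$, we would get ${\rm Var}\,k\le\E k$. Now take $n$
triangles sharing one vertex, with $p_e=3/4$. Each triangle independently
contributes two clusters not containing that vertex with probability
$1/64$, one with probability $9/64$, and otherwise none. Thus
${\rm Var}\,k-\E k=7n/4096-1$, which is positive for large $n$.

\section{Random-cluster measures with $q<1$}\label{Below}

\subsection{Definitions and a proof by wiring}

For $q<1$ any two edges are conjectured to be negatively correlated. The
limiting cases of the uniform forest and the uniform connected spanning
subgraph are conjectures of Kahn and of Grimmett and Winkler; see
\cite{GW}. There are proofs for special graphs, for example
\cite{CR,Gupta}, and for adjacent edges in forests with sufficiently
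large edge weights \cite{Huang}. For general graphs and weights there are
approximate versions, due to Br\"and\'en and Huh \cite{BH}, Tang and
Zhang \cite{TZ} and, for forests, Leake and Li \cite{LL}. For instance,
\cite{TZ} proves the inequality for uniform connected subgraphs up to a
factor $10/9$.

Ayyer, Linusson and Ravichandran \cite{ALR} conjectured that
$\{s\rar a\}$ and $\{s\rar b\}$ are nevertheless positively correlated
for $q<1$. This is \eqref{same} without the conditioning.
\c{C}i\c{c}eksiz and Ravichandran \cite{CR} proved it for forests with
large edge weights. Some finite connection comparisons for $q<1$ are also
used in \cite{OAI}, on the way to a planar scaling limit. We have not
been able to compare \cite{LL} and \cite{OAI} in detail with what
follows, so some overlap with this section is possible.

\medskip
Loops are independent of everything else, so in this section we assume
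there are none. Fix a vertex $s$ and put $U=V\sm s$. Write $\E_1$ for
expectation under ordinary percolation with parameters $p_e$. For
$P\sub U$, let $k_P(\om)$ be the number of clusters that miss $P\cup s$,
and let $C^P(\om)$ be the edge set of the cluster of $s$ in $G-P$. For a
function $f$ of the cluster of $s$, define
$$
Z_P(f)=\E_1\big[q^{k_P}f(C^P)\big],\qquad
\Phi_f(P)=\frac{Z_P(f)}{Z_P(1)} .
$$
In words, we sample $\om$ from the random-cluster measure with $P\cup s$
wired, and evaluate $f$ on what $s$ can reach without entering $P$. In
particular $\Phi_f(\emptyset)$ is the mean of $f(C_s)$ under
$\phi_{G,q}$.

\begin{thm}\label{below}
Let $0<q\le1$ and let $f$ be an increasing function of $C_s$.

\smallskip\noindent
{\rm (a)} If $P\sub P'\sub U$, then $\Phi_f(P')\le\Phi_f(P)$.

\smallskip\noindent
{\rm (b)} Under $\phi_{G,q}$ we have $\E[f\mid s\nrar X]\le\E f$ for
every $X\sub U$; that is, $f$ is positively correlated with
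$\{s\rar X\}$.
\end{thm}

The proof rests on two lemmas, both valid for all $q>0$. For a graph
$(B,\eta)$ and $X\sub B$, put
$$
\theta_X(B,\eta)=q^{\,i}(q-1)^{\,j},
$$
where $i$ components of $(B,\eta)$ meet $X$ and $j$ do not (and $0^0=1$).
For $q<1$ these weights have both signs.

\begin{lem}\label{tutte}
If $X$ meets every component of a graph $H=(B,M)$, which may have loops
and multiple edges, then $\sum_{\xi\sub M}\theta_X(B,\xi)\ge0$.
\end{lem}

\begin{proof}
Use induction on $|M|$. Suppose there is an edge $e$ such that $X$ meets
every component of $H-e$. The terms with $e\notin\xi$ give the sum for
$H-e$, and those with $e\in\xi$ give the sum for $H/e$ and the image of
$X$. Both sums are nonnegative by induction.

If there is no such edge, then $H$ is a forest with exactly one vertex of
$X$ in each tree. The sum is then
$q^{|X|}\sum_{\xi}(q-1)^{|M\sm\xi|}=q^{|X|+|M|}$.
\end{proof}

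(For connected $H$ and $|X|=1$ the sum is $q\,T_H(q,2)$, where $T_H$ is
the Tutte polynomial, and the lemma reflects the classical fact that
$T_H$ has nonnegative coefficients.)

\begin{lem}\label{mix}
For each nonempty $X\sub U$ there are numbers $\lambda_X(K)\ge0$, indexed
by the sets $K$ with $X\sub K\sub U$, such that for every $P\sub U\sm X$
and every $f$,
\begin{equation}\label{mixture}
\E_1\big[q^{k_P}f(C^P)\,\one_{\{X\nrar P\cup s\}}\big]
=\sum_{X\sub K\sub U\sm P}\lambda_X(K)\,Z_{P\cup K}(f).
\end{equation}
\end{lem}

\begin{proof}
For $B\sub U$, let $E(B)$ and $\partial B$ be the sets of edges with two
ends and with exactly one end in $B$. For $Y\sub B$ put
$$
a_Y(B)=\E_1\big[\theta_Y(B,\om\cap E(B))\,
\one_{\{\om\cap\partial B=\emptyset\}}\big].
$$
Let $Y\sub U\sm P$. In the product $q^{k_P}$, write the factor of each
cluster that misses $Y$ as $1+(q-1)$, and expand. This gives
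$$
q^{k_P}\one_{\{Y\nrar P\cup s\}}
=\sum_{Y\sub B\sub U\sm P}\theta_Y(B,\om\cap E(B))\,
\one_{\{\om\cap\partial B=\emptyset\}} .
$$
When $\partial B$ is closed we have $C^P=C^{P\cup B}$, and $C^{P\cup B}$
depends only on edges that do not meet $B$. So, with $F(A)=\E_1f(C^A)$,
independence gives
\begin{equation}\label{expand}
\E_1\big[q^{k_P}f(C^P)\,\one_{\{Y\nrar P\cup s\}}\big]
=\sum_{Y\sub B\sub U\sm P}a_Y(B)\,F(P\cup B).
\end{equation}
For $Y=\emptyset$ the left side is $Z_P(f)$.

Put $v_e=p_e/(1-p_e)$ and $x_u=\prod_{e\ni u}(1-p_e)$, and write
$v^\eta=\prod_{e\in\eta}v_e$ and $x^B=\prod_{u\in B}x_u$. Each edge of
$E(B)$ is counted twice in $x^B$, so
$$
\prod_{e\in E(B)\cup\partial B}(1-p_e)
=x^B\prod_{e\in E(B)}(1+v_e)=x^B\sum_{\zeta\sub E(B)}v^\zeta .
$$
Consequently
\begin{equation}\label{double}
a_Y(B)=x^B\sum_{\eta,\zeta\sub E(B)}v^\eta v^\zeta\,\theta_Y(B,\eta).
\end{equation}
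Define
$$
\lambda_X(K)=x^K\sum_{\eta,\zeta}v^\eta v^\zeta\,\theta_X(K,\eta),
$$
where the sum is over those $\eta,\zeta\sub E(K)$ for which $X$ meets
every component of $(K,\eta\cup\zeta)$.

To see that $\lambda_X(K)\ge0$, group the terms according to
$D=\eta\cap\zeta$ and $M=\eta\triangle\zeta$. Within a group,
$\eta\cup\zeta$ and $v^\eta v^\zeta$ are fixed, while $\eta=D\cup\xi$
with $\xi$ an arbitrary subset of $M$. The sum of $\theta_X(K,D\cup\xi)$
over $\xi$ is nonnegative by Lemma~\ref{tutte}, applied to the graph
obtained from $(K,D\cup M)$ by contracting $D$, and to the image of $X$.

Now take $Y=X$ in \eqref{double}, and classify the pairs $(\eta,\zeta)$
by the set $K$ of vertices joined to $X$ in $\eta\cup\zeta$. A pair with
given $K$ consists of a pair counted in $\lambda_X(K)$ together with an
arbitrary pair of subsets of $E(B\sm K)$, and its weight factors
accordingly. Hence
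$$
a_X(B)=\sum_{X\sub K\sub B}\lambda_X(K)\,a_\emptyset(B\sm K).
$$
Substituting this in \eqref{expand}, we find that the left side of
\eqref{mixture} is
$$
\sum_{X\sub K\sub U\sm P}\lambda_X(K)
\sum_{B'\sub U\sm(P\cup K)}a_\emptyset(B')\,F(P\cup K\cup B').
$$
By \eqref{expand} again, the inner sum is $Z_{P\cup K}(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{below}]
(a) We use downward induction on $|P|$, the case $P=U$ being trivial. By
the inductive hypothesis it is enough to treat $P'=P\cup w$ with
$w\in U\sm P$. Subtracting a constant from $f$, we may assume
$\Phi_f(P')=0$. The inductive hypothesis then gives $Z_{P\cup K}(f)\le0$
whenever $w\in K$. We have $C^{P'}\sub C^P$ and
$$
q^{k_{P'}}=q^{k_P}\big(1+(q^{-1}-1)\one_{\{w\nrar P\cup s\}}\big).
$$
So by Lemma~\ref{mix},
\begin{align*}
0=Z_{P'}(f)&\le\E_1\big[q^{k_{P'}}f(C^P)\big]\\
&=Z_P(f)+(q^{-1}-1)\sum_{w\in K\sub U\sm P}
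\lambda_{\{w\}}(K)\,Z_{P\cup K}(f)\ \le\ Z_P(f),
\end{align*}
where the last step uses $q\le1$. Thus $\Phi_f(P)\ge0=\Phi_f(P')$.

(b) We may assume $X\neq\emptyset$ and $\E f=\Phi_f(\emptyset)=0$. By
(a), $Z_K(f)\le0$ for every $K$. So \eqref{mixture} with $P=\emptyset$
gives $\E[f\,\one_{\{s\nrar X\}}]\le0$.
\end{proof}

\begin{cor}\label{cor}
Under $\phi_{G,q}$ with $0<q\le1$:

\smallskip\noindent
{\rm (a)} $\Pr(s\rar a,\ s\rar b)\ge\Pr(s\rar a)\Pr(s\rar b)$ for all
vertices $s,a,b$;

\smallskip\noindent
{\rm (b)} $\Pr(e,e'\in\om)\le\Pr(e\in\om)\Pr(e'\in\om)$ for any distinct
edges $e,e'$ with a common end.

\smallskip\noindent
The same inequalities hold for the uniform forest and, if $G$ is
connected, for the uniform connected spanning subgraph.
\end{cor}

\begin{proof}
Part (a) is trivial if $b=s$. Otherwise take $f=\one_{\{s\rar a\}}$ and
$X=\{b\}$ in Theorem~\ref{below}(b).

For (b), let $s$ be the common end and $e=\{s,w\}$. Given that $e$ is
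closed, the other edges have law $\nu=\phi_{G-e,q}$. Given that $e$ is
open, their law is $\nu$ reweighted by
$1+(q^{-1}-1)\one_{\{s\nrar w\}}$, which is a mixture of $\nu$ and
$\nu(\cdot\,|\,s\nrar w)$. As $\one_{\{e'\in\om\}}$ is an increasing
function of $C_s$, Theorem~\ref{below}(b) for $G-e$ gives
$\Pr(e'\in\om\mid e\in\om)\le\Pr(e'\in\om\mid e\notin\om)$.

The two uniform measures are the limits of $\phi_{G,q}$ as $q\to0$, with
$p_e/(1-p_e)=q$ and with $p_e=1/2$ respectively.
\end{proof}

\noindent
{\bf Remark.} The expansions \eqref{expand} and \eqref{double} exhibit
$Z_P(1)$ as the partition function of a gas of disjoint vertex sets, and
Lemma~\ref{tutte} says that for $q<1$ all its activities are nonpositive.
The induction proving Theorem~\ref{below}(a) is modeled on the
monotonicity of ratios of such partition functions, familiar from work on
the Lov\'asz local lemma by Shearer \cite{Sh} and by Scott and Sokal
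\cite{SS}. For connected subgraphs, a representation of this kind
underlies the ``cluster-popping'' algorithm \cite{GP,GJ}, which suggested
looking for one at every $q<1$.

\subsection{Conditional inequalities for forests}

Given weights $\beta_e>0$, the {\em arboreal gas} is the measure $\mu$ on
forests $\om\sub E$ with $\mu(\om)\propto\prod_{e\in\om}\beta_e$. For
this measure, wiring a set of vertices is the same as conditioning them
to lie in different trees. This allows us to restore the conditioning on
$\{s\nrar t\}$.

\begin{thm}\label{forest}
Consider the arboreal gas with arbitrary positive weights. Let $s$ and
$t$ be distinct vertices, $f$ an increasing function of $C_s$, and
$X,Y\sub V\sm s$. Then on $\{s\nrar t\}$, $f$ is negatively correlated
with the event
$$
A=\{s\nrar X\}\cap\{t\rar y\ \ \forall y\in Y\}.
$$
In particular, \eqref{same} and \eqref{opp} hold for the arboreal gas.
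\end{thm}

\begin{proof}
For $P\sub U$, let $\mu^P$ be $\mu$ conditioned on the vertices of
$P\cup s$ lying in distinct trees. Take $p_e/(1-p_e)=q\beta_e$. The
weight of $\om$ in $Z_P(1)$ is then proportional to
$q^{k_P(\om)+|\om|}\prod_{e\in\om}\beta_e$. Here
$k_P(\om)+|\om|\ge|U\sm P|$, with equality exactly when $\om$ is in the
support of $\mu^P$, and for such $\om$ we have $C^P=C_s$. Letting $q\to0$
in Theorem~\ref{below}(a), we obtain
\begin{equation}\label{mono}
\mu^{P'}(f)\le\mu^P(f)\qquad\mbox{whenever }P\sub P'\sub U .
\end{equation}

Let $W=X\cup Y\cup t$. For a forest $\om$ with $s\nrar W$, let
$\Gamma(\om)$ be the set of edges on open paths with both ends in $W$.
Fix a possible value $\gamma$ of $\Gamma$, and let $P$ consist of $W$ and
the ends of the edges of $\gamma$. Each component of $(P,\gamma)$ meets
$W$.

We claim that $\om\mapsto\om\sm\gamma$ is a bijection from
$\{s\nrar W,\ \Gamma=\gamma\}$ onto the support of $\mu^P$. Indeed, $s$
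is not joined to $P$ in $\om$. A path of $\om\sm\gamma$ between two
vertices of $P$ would either close a cycle with $\gamma$, or connect two
vertices of $W$ that $\gamma$ does not connect, and both are impossible.
Conversely, adding $\gamma$ to a forest in the support of $\mu^P$ gives a
forest in which $s\nrar W$ and the paths between vertices of $W$ are
exactly those of $\gamma$.

This bijection preserves $C_s$ and multiplies weights by a constant.
Since $t\in P$, \eqref{mono} gives
$$
\mu(f\mid s\nrar W,\ \Gamma=\gamma)=\mu^P(f)\ \le\ \mu^{\{t\}}(f)
=\mu(f\mid s\nrar t).
$$
The event $A\cap\{s\nrar t\}$ is a disjoint union of events
$\{s\nrar W,\ \Gamma=\gamma\}$, so the first assertion follows.

For \eqref{same} and \eqref{opp} we may assume $b\ne s$. Take
$f=\one_{\{s\rar a\}}$, with $(X,Y)=(\{b\},\emptyset)$ and
$(X,Y)=(\emptyset,\{b\})$ respectively.
\end{proof}

\noindent
{\bf Remarks}

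1. In Theorems~\ref{below}(b) and~\ref{forest} one function is arbitrary
and the other is not. Some such restriction is necessary, since two edges
of a triangle are strictly negatively correlated for every $q<1$. For
forests, and hence for small $q$, one cannot even replace ``the cluster
meets $X$'' by ``the cluster contains $X$.'' We take the example from
\cite[Section~3]{KW}. Join $s$ and $w$ by an edge $e$ and by seven
disjoint paths of length two. A uniform forest contains $e$ with
probability $3/13$. Given that $s$ is joined to every vertex, this
probability drops to $2/9$.

2. The conclusion of Theorem~\ref{forest} holds for $\phi_{G,q}$ with
$q\ge1$, by \cite{BHK}. We expect it to hold for $0<q<1$ as well, but
have not proved this. Lemma~\ref{mix} writes both $\E[f\mid s\nrar t]$
and $\E[f\mid s\nrar X\cup t]$ as averages of the numbers $\Phi_f(K)$.
What is missing is a comparison of the two averages.

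\section{Directed percolation}\label{Directed}

We return to independent edges, some of which may now be oriented. Paths
must respect the orientations. Let $C_s$ be the set of edges on open
paths from $s$, and $V_s$ the set of vertices reachable from $s$,
including $s$ itself. The last theorem of \cite{BHK} says that if all
edges are oriented, then on $Q=\{V_s\cap V_t=\emptyset\}$ any two
functions increasing in $C_s$ and decreasing in $C_t$ are positively
correlated. If no edges are oriented, this is their Theorem~1.5. They
conjectured that it remains true when both kinds of edges are present.

\begin{thm}\label{counter}
There is a partly oriented graph on four vertices $s,t,a,b$, with
independent edges, for which
$$
\Pr(s\to a,\ t\to b\mid Q)\ >\ \Pr(s\to a\mid Q)\,\Pr(t\to b\mid Q).
$$
Thus the conjecture fails for $f=\one_{\{s\to a\}}$ and
$g=-\one_{\{t\to b\}}$.
\end{thm}

\begin{proof}
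Let the oriented edges $(s,a)$ and $(t,b)$ and the unoriented edge
$\{a,b\}$ each be open with probability $1/2$. Let the oriented edges
$(a,s)$ and $(b,t)$ be always open. If $\{a,b\}$ is closed, then $Q$
holds. If it is open, then $Q$ holds exactly when $(s,a)$ and $(t,b)$ are
both closed. So $Q$ consists of five equally likely configurations. Each
of $\{s\to a\}$ and $\{t\to b\}$ holds in two of them, both hold in one,
and $1/5>4/25$.
\end{proof}

\noindent
{\bf Remark.} By continuity, all edge probabilities can be taken in
$(0,1)$. If one prefers to define $V_s$ as the set of ends of edges in
$C_s$, the same example works after adding an always open edge from each
of $s$ and $t$ to a new vertex of its own.

\begin{thebibliography}{99}

\bibitem{ALR} A. Ayyer, S. Linusson and M. Ravichandran, The bunkbed
problem and the random cluster model, arXiv:2509.18788.

\bibitem{BHK} J. van den Berg, O. H\"aggstr\"om and J. Kahn, Some
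conditional correlation inequalities for percolation and related
processes, {\em Random Structures Algorithms} {\bf 29} (2006), 417--435.
References are to the version of August 2004, arXiv:math/0408176.

\bibitem{BK} J. van den Berg and J. Kahn, A correlation inequality for
connection events in percolation, {\em Ann. Probab.} {\bf 29} (2001),
123--126.

\bibitem{BR} A. Blanc-Renaudie, Notes on Kozma and Nitzan's proof of
$\theta(p_c)=0$, arXiv:2610.10502.

\bibitem{BH} P. Br\"and\'en and J. Huh, Lorentzian polynomials,
{\em Ann. of Math.} {\bf 192} (2020), 821--891.

\bibitem{CR} R. A. \c{C}i\c{c}eksiz and M. Ravichandran, Negative
correlations for forests and the $q<1$ random cluster model,
arXiv:2610.00549.

\bibitem{GP} I. Gorodezky and I. Pak, Generalized loop-erased random
walks and approximate reachability, {\em Random Structures Algorithms}
{\bf 44} (2014), 201--223.

\bibitem{GW} G. R. Grimmett and S. N. Winkler, Negative association in
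uniform forests and connected graphs, {\em Random Structures Algorithms}
{\bf 24} (2004), 444--460.

\bibitem{GJ} H. Guo and M. Jerrum, A polynomial-time approximation
algorithm for all-terminal network reliability, {\em SIAM J. Comput.}
{\bf 48} (2019), 964--978.

\bibitem{Gupta} A. Gupta, Edges of the uniform random forest of $K_n$ are
pairwise negatively correlated for every $n$, arXiv:2609.26134.

\bibitem{H} O. H\"aggstr\"om, Positive correlations in the fuzzy Potts
model, {\em Ann. Appl. Probab.} {\bf 9} (1999), 1149--1159.

\bibitem{Huang} X. Huang, On negative correlation of arboreal gas on some
graphs, arXiv:2311.00965.

\bibitem{JLS} J. Jiang, S. Lang and Y. Sun, A connection inequality for
the random-cluster model, arXiv:2610.26419.

\bibitem{KW} J. Kahn and N. Weininger, Positive association in the
fractional fuzzy Potts model, {\em Ann. Probab.} {\bf 35} (2007),
2038--2043.

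\bibitem{KN} G. Kozma and S. Nitzan, A reduction of the $\theta(p_c)=0$
problem to a conjectured inequality, arXiv:2401.12397.

\bibitem{LL} J. Leake and A. Li, Beyond the Bochner method: optimal
spectral gaps for block dynamics of spin systems like the $O(N)$ model,
arXiv:2611.05228.

\bibitem{OAI} OpenAI, Self-dual random-cluster interfaces below one,
preprint (2026), github.com/openai/math.

\bibitem{SS} A. D. Scott and A. D. Sokal, The repulsive lattice gas, the
independent-set polynomial, and the Lov\'asz local lemma,
{\em J. Stat. Phys.} {\bf 118} (2005), 1151--1261.

\bibitem{Sh} J. B. Shearer, On a problem of Spencer, {\em Combinatorica}
{\bf 5} (1985), 241--245.

\bibitem{TZ} P. Tang and Z. Zhang, Pairwise correlation bounds for the
random-cluster model with cluster weight at most one, arXiv:2611.11993.

\end{thebibliography}

\end{document}
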